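\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qnr}{\breve{\Q}_p}
\newcommand{\B}{B_{dR}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Or}{\mathcal O}
\newcommand{\M}{\mathcal M_{1,1}}
\newcommand{\MM}{\mathcal{MM}_p}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[$p$-adic periods of mixed modular motives]{$p$-adic periods of mixed modular motives for $\mathrm{SL}_2(\mathbb Z)$}
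\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be $2,3,5$ or $7$. We determine the algebraic relations between the $p$-adic periods, in Fontaine's sense, of the relative completion of $\SL_2(\Z)$: they are exactly those induced by morphisms of global Galois representations. In particular, the $p$-adic periods and quasi-periods of all cusp forms of level one satisfy only the Legendre relations, and the $p$-adic counterparts of the constants $\rho$ in their mock modular forms are algebraically independent. The crystalline realisation at this one prime is fully faithful, and the $p$-adic regulators are injective. The Selmer groups of all tensor products of symmetric powers of cusp forms have the ranks predicted by Beilinson whenever $F^0=0$. The common source of these results is that inertia at $p$ has the same image as $\Gal(\Qb/\Q)$.
\end{abstract}
\maketitle

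\section{Introduction}

Let $\Gamma=\SL_2(\Z)$. By an \emph{eigenform} we mean a normalised cuspidal Hecke eigenform $f=\sum a_mq^m$ for $\Gamma$. Let $k$ be its weight. Brown \cite{B3} showed that the mock modular form attached to $f$ has Fourier coefficients proportional to
\begin{equation}\label{mock}
m^{1-k}(a'_m+\rho_f\,a_m)\ ,\qquad\hbox{where}\quad \rho_f=-\frac12\Big(\frac{\eta^+_f}{\omega^+_f}+\frac{\eta^-_f}{\omega^-_f}\Big)\ .
\end{equation}
Here $m\neq0$, the $a'_m$ are the coefficients of a weakly holomorphic eigenform $f'$, and $\omega_f^\pm,\eta_f^\pm$ are the periods and quasi-periods of $f$. That paper leaves two problems open. One is to find the algebraic relations between these numbers, and so justify a Galois action on the coefficients. The other is to understand what happens when the real place is replaced by a prime $p$. Both extend to all \emph{multiple modular values} \cite{MMV}, which are the periods of the relative completion of $\Gamma$.

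For complex periods, a general theorem equating transcendence degree with the dimension of the Mumford--Tate group was announced in December 2026 \cite{OAI}. I know it only through the account in \cite{Xiang}, which concerns complex periods, and it is not used below. The present paper treats the $p$-adic side for $p\leq7$, in every weight and every length.

\subsection{Inertia at $p$}
Fix embeddings $\Qb\subset\C$ and $\Qb\subset\Qb_p\subset\B$, where $\B$ is Fontaine's field of $p$-adic periods. Let
$$I_p\subset G_p\subset G_\Q=\Gal(\Qb/\Q)$$
be the inertia and decomposition groups. The group $G_p$ acts on $p$-adic periods, so the relations between them over $\Q_p$ are controlled by its image. In general that image is much smaller than the image of $G_\Q$, and there are relations which have no global explanation.

Let $\Or$ be the affine ring of the relative completion of $\Gamma$, based at the unit tangent vector at the cusp. The group $G_\Q$ acts on $\Or\otimes\Q_p$.

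\begin{thm}\label{thmI}
If $p\leq7$, then $I_p$ and $G_\Q$ have the same image in $\Aut(\Or\otimes\Q_p)$. If $p\geq11$, the image of $G_p$ is strictly smaller than that of $G_\Q$.
\end{thm}

\subsection{Summary of results}
Let $p\leq7$. The $p$-adic comparison isomorphism, written in the bases used in \cite{B3}, gives a matrix
\begin{equation}\label{Pf}
\mathrm P_f=\begin{pmatrix}\eta^+_{f,p}&\omega^+_{f,p}\\ \eta^-_{f,p}&\omega^-_{f,p}\end{pmatrix}\in\GL_2(\B)\ ,\qquad \det\mathrm P_f=c_f\,t^{k-1}\ ,
\end{equation}
where $t$ is the $p$-adic analogue of $2\pi i$ and $c_f\in\Qb_p^\times$.

\begin{thm}\label{thmpure}
As $f$ ranges over all eigenforms of all weights, the elements
$$t\ ,\quad\omega^+_{f,p}\ ,\quad\omega^-_{f,p}\ ,\quad\eta^+_{f,p}$$
are algebraically independent over $\Q_p$, and hence over $\Q$.
\end{thm}

Let $\MM$ be the Tannakian category of Galois representations generated by $\Or\otimes\Q_p$. It is the $p$-adic realisation of the category of mixed modular motives. Let $\PP(\MM)$ be its ring of formal periods (\S\ref{sectperiods}). The only relations in this ring are bilinearity and functoriality for $G_\Q$-equivariant maps.

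\begin{thm}\label{thmmixed}
The period homomorphism $\PP(\MM)\rightarrow\B$ is injective. Hence the Tannaka group of $\MM$ acts on the ring of $p$-adic multiple modular values. The periods of an object $V$ have transcendence degree over $\Q_p$ equal to the dimension of the Zariski closure of $G_\Q$ in $\GL(V)$.
\end{thm}

The crystalline Frobenius $\varphi$ is the counterpart, proposed in \cite{B3}, of the single-valued involution. It acts on the de Rham realisation $D(V)$.

\begin{thm}\label{thmfrob}
For $V,W$ in $\MM$, every linear map $D(V)\rightarrow D(W)$ which respects $\varphi$ and the Hodge filtration comes from a unique $G_\Q$-equivariant map $V\rightarrow W$.
\end{thm}

Let $H_f$ be the $p$-adic realisation of $f$, which has Hodge types $(k-1,0)$ and $(0,k-1)$. Write $V^-$ for the anti-invariants of complex conjugation, and $\mathrm{Sel}(V)$ for the Bloch--Kato Selmer group.

\begin{thm}\label{thmext}
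Let $f_1,\ldots,f_r$ be eigenforms of weights $k_1,\ldots,k_r$, and let
$$V=\Sym^{i_1}H_{f_1}\otimes\ldots\otimes\Sym^{i_r}H_{f_r}\,(d)\ ,\qquad w=\sum i_j(k_j-1)>0\ .$$
If $2d\neq w$, the $p$-adic regulator $\mathrm{Sel}(V)\rightarrow D(V)/F^0$ is injective, and
$$\dim\mathrm{Sel}(V)\leq\dim V^-\ .$$
If $d>w$, equality holds, as the conjectures of Beilinson and Bloch--Kato predict.
\end{thm}

These results fall short of a full $p$-adic period conjecture in three respects.
\begin{enumerate}
\item They concern four primes. Theorem \ref{thmpure} for all $p$ would imply Lehmer's conjecture (\S\ref{sectother}).
\item They do not show that the entries of $\varphi$, which lie in $\Qb_p$, are transcendental over $\Q$.
\item In the mixed case, we do not prove that $G_\Q$-equivariant maps are motivic. Theorem \ref{thmpure} needs no such assumption.
\end{enumerate}

\subsection{Mock modular forms and Hecke eigenvalues}
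Define $\rho_{f,p}\in\B$ by the formula in (\ref{mock}), using the $p$-adic periods.

\begin{cor}\label{cormock}
Let $p\leq7$. The $\rho_{f,p}$ are algebraically independent over $\Q_p$. The coefficient $a'_m+\rho_{f,p}\,a_m$ is transcendental if and only if $a_m\neq0$.
\end{cor}

This is the $p$-adic form, in level one, of the expectation of Bruinier, Ono and Rhoades \cite{BOR}. There is also a consequence which does not mention periods.

\begin{cor}\label{corHecke}
Let $p\leq7$. As $f$ ranges over the eigenforms of a given weight, the numbers $a_p(f)^2$ are non-zero and pairwise distinct.
\end{cor}

The proofs are short, and their ingredients are known. The link between $p$-adic periods and the local Galois group is due to Sen \cite{Sen} and Fontaine \cite{Fo}. Lemma \ref{lemtot} belongs to the classical theory of $p$-rational fields \cite{MN}, and Sharifi \cite{Sh} used regular primes in a similar spirit for $\mathbb P^1\backslash\{0,1,\infty\}$. The group $\Pi$ of \S\ref{sectPi} is the relative pro-$p$ completion of Hain and Matsumoto \cite{HM1}. Hoshi and Iijima \cite{HI} studied its Galois action and found the different behaviour of $p=2$ and $p\geq11$. The special role of $p\leq7$ for individual eigenforms goes back to Serre, Tate and Swinnerton-Dyer \cite{SD}. Calegari and Talebizadeh Sardari \cite{CS} compared local and global deformations to study $a_p=0$, and I claim no priority for corollary \ref{corHecke}. What I have not seen elsewhere is the application to the periods and crystalline realisation of the whole relative completion.

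\subsection{Contents}
In \S\ref{sectback} we recall the facts we need. In \S\ref{sectPi} we describe the field cut out by the relative completion, and in \S\ref{sectinertia} we prove theorem \ref{thmI}. Periods are treated in \S\ref{sectrel}, Frobenius and extensions in \S\ref{sectFrob}, and Ramanujan's function $\Delta$ in \S\ref{sectDelta}.

\section{Background on $p$-adic periods}\label{sectback}

In this section $p$ is any prime, and $\chi$ is the cyclotomic character.

\subsection{Fontaine's functors}\label{sectFontaine}
The group $G_p$ acts on $\B$, and $g(t)=\chi(g)t$. The fixed field of an open subgroup is the corresponding finite extension of $\Q_p$. The fixed field of $I_p$ is $\Qnr$, the completion of the maximal unramified extension.

For a de Rham representation $V$, the filtered space $D(V)=(\B\otimes V)^{G_p}$ satisfies $\B\otimes D(V)=\B\otimes V$. If $V$ is crystalline, $D(V)$ also carries a Frobenius $\varphi$. Both classes of representations are stable under tensor operations and subquotients. We shall use the following facts \cite{Fo,CF}.
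\begin{itemize}
\item $D$ is an equivalence from crystalline representations to weakly admissible filtered $\varphi$-modules.
\item A crystalline representation whose Hodge--Tate weights are all zero is unramified.
\end{itemize}

\subsection{Formal periods}\label{sectperiods}
Let $\mathcal C$ be a full subcategory of the $p$-adic representations of $G_\Q$ which are de Rham at $p$. Assume it is stable under sums, tensor products, duals and subquotients. The $\Q_p$-algebra $\PP(\mathcal C)$ is spanned by symbols
$$[V,\sigma,\omega]\ ,\qquad V\in\mathcal C\ ,\ \sigma\in V^\vee\ ,\ \omega\in D(V)\ .$$
They are bilinear in $\sigma,\omega$, and every morphism $u:W\rightarrow V$ gives a relation
\begin{equation}\label{funct}
[V,\sigma,D(u)\,\omega]=[W,\sigma\circ u,\omega]\ .
\end{equation}
Multiplication is given by tensor product. The spectrum of $\PP(\mathcal C)$ is the scheme of isomorphisms between the fiber functors $V\mapsto D(V)$ and $V\mapsto V$. It is a torsor under the Tannaka group of $\mathcal C$. The period homomorphism sends $[V,\sigma,\omega]$ to $\langle\sigma,\omega\rangle\in\B$.

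\subsection{The relative completion}
The Tate curve over $\Z((q))$ defines a point of the moduli stack $\M$ with values in the Puiseux series over $\Qb$. The geometric fundamental group at this point is the profinite completion $\widehat\Gamma$. The group $G_\Q$ acts on the coefficients of Puiseux series, and hence on $\widehat\Gamma$. On the $N$-torsion of the Tate curve, in the basis $\zeta_N,q^{1/N}$, it acts by $\mathrm{diag}(\chi,1)$.

Let $V_n$ be the $n$th symmetric power of $H^1$ of the Tate curve. It is the irreducible algebraic representation of $\Gamma$ of dimension $n+1$ over $\Q$. The group $\widehat\Gamma\rtimes G_\Q$ acts on $V_n\otimes\Q_p$, and $G_\Q$ does so by powers of $\chi$.

Let $J_m\subset\Q[\Gamma]$ be the annihilator of $V_0\oplus\ldots\oplus V_m$. The affine ring of the relative completion \cite{Ha} is
$$\Or=\bigcup_m\Or_m\ ,\qquad\Or_m=\big(\Q[\Gamma]/J_m^{\,m}\big)^\vee\ .$$
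Thus $\Or_m$ consists of the matrix coefficients of representations of $\Gamma$ which have a filtration of length at most $m$, with graded pieces that are sums of copies of $V_0,\ldots,V_m$. It is finite-dimensional because $\Gamma$ is finitely generated. The same description holds over $\Q_p$.

The Galois action on $\Or_m\otimes\Q_p$ is recalled in lemma \ref{lemO}. It is crystalline at $p$ \cite{HM2,Ol}. We use this only to know that $D(V)$ and $\varphi$ are defined on all of $\MM$.

\subsection{Motives of cusp forms}\label{sectcusp}
Let $f$ be an eigenform of weight $k$, with coefficient field $K_f$. Let $H^B_f$ be its eigenspace in $H^1(\Gamma;V_{k-2})\otimes K_f$, and set $H_f=H^B_f\otimes_{K_f}L$. Here $L\subset\Qb_p$ is any finite extension of $\Q_p$ containing the coefficient fields under consideration. We need the following properties of $r_f:G_\Q\rightarrow\GL(H_f)$.
\begin{itemize}
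\item It is unramified outside $p$ and has determinant $\chi^{1-k}$. The geometric Frobenius at $\ell\neq p$ has trace $a_\ell(f)$ \cite{De}.
\item It is absolutely irreducible \cite{Ri}.
\item It is crystalline at $p$, and $D(H_f)$ is the de Rham realisation of $f$. The Hodge filtration jumps at $0$ and $k-1$, and $F^{k-1}$ is spanned by $f$. The characteristic polynomial of $\varphi$ is $X^2-a_pX+p^{k-1}$ \cite{Sc,Fa,Sa}.
\end{itemize}
Choose the de Rham basis $f',f$ of \cite{B3}, and a basis of $H^B_f$ consisting of an even and an odd class. These define the matrix (\ref{Pf}). De Rham classes are Galois invariant, so for every $g\in G_p$ which fixes $L$,
\begin{equation}\label{gP}
g(\mathrm P_f)=r_f(g)^{-1}\,\mathrm P_f\ .
\end{equation}
Taking determinants shows that $c_f=t^{1-k}\det\mathrm P_f$ lies in $L^\times$.

\section{The field cut out by the relative completion}\label{sectPi}

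\subsection{A profinite model}
Write $\widehat\Gamma(N)$ and $\widehat\Gamma_1(N)$ for the closures in $\widehat\Gamma$ of the usual congruence subgroups. Both are stable under $G_\Q$.

\begin{defn}
Let $\Pi$ be the quotient of $\widehat\Gamma$ by the kernel of the map from $\widehat\Gamma(p)$ to its maximal pro-$p$ quotient.
\end{defn}

This kernel is characteristic in $\widehat\Gamma(p)$, so $G_\Q$ acts on $\Pi$. Let $N$ be a power of $p$. Then $\widehat\Gamma(N)$ is normal of $p$-power index in both $\widehat\Gamma(p)$ and $\widehat\Gamma_1(N)$. It follows that the images of $\widehat\Gamma(N)$ and $\widehat\Gamma_1(N)$ in $\Pi$ are their maximal pro-$p$ quotients.

\begin{lem}\label{lemO}
The elements of $\Or_m\otimes\Q_p$ extend uniquely to continuous functions on $\Pi$. They form a space stable under $G_\Q$.
\end{lem}

\begin{proof}
Take a representation of $\Gamma$ over $\Q_p$ whose composition factors are among the $V_n$. Write it in block triangular form, with the standard integral matrices on the diagonal. After rescaling the blocks by powers of $p$, the off-diagonal entries of a finite set of generators lie in $p\Z_p$. Then $\Gamma(p)$ acts trivially modulo $p$, and hence through a pro-$p$ group. So the representation extends to $\Pi$, and the extension is unique by density.

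Composing with an element of $G_\Q$ does not change the isomorphism class of $V_n\otimes\Q_p$. It therefore preserves the class of representations which defines $\Or_m\otimes\Q_p$.
\end{proof}

Thus the action of $G_\Q$ on $\Or\otimes\Q_p$ factors through $\Aut(\Pi)$. The space $\Or_1\otimes\Q_p$ contains $\Q_p(1)$, and the space of cocycles $Z^1(\Gamma;V_n)$ is contained in $\Or\otimes V_n$. Hence $\MM$ contains every $H^1(\Gamma;V_n)\otimes\Q_p$, and every $H_f$.

\subsection{Ramification}
The next statement is known \cite{HM1,HM2}. We include the argument.

\begin{prop}\label{propunr}
The action of $G_\Q$ on $\Pi$ is unramified at every prime $\ell\neq p$.
\end{prop}

\begin{proof}
Let $R=W(\overline\F_\ell)$, and let $N\geq4$ be a power of $p$. Let $Y$ be a connected component of the modular curve of full level $N$ over $R$. It is finite \'etale over $\M$, and is the complement of disjoint sections in a smooth proper curve \cite{DR}. By Grothendieck's specialisation theorem \cite[XIII]{SGA}, every Galois cover of $p$-power degree of its geometric generic fiber comes from a Galois \'etale cover $Z\rightarrow Y$ over $R$.

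The points of $Y$ above the Tate curve are defined over $R((q^{1/N}))$. The ring $R[[q^{1/N}]]$ is regular and strictly henselian, and the degree of $Z\rightarrow Y$ is prime to $\ell$. By Abhyankar's lemma, the points of $Z$ above the Tate curve are therefore defined over $R((q^{1/p^s}))$ for some $s$. An element $g$ of inertia at $\ell$ fixes all these points. Consequently, for $\gamma\in\widehat\Gamma$, the elements $\gamma$ and $g\gamma g^{-1}$ permute them in the same way. As $Z$ varies, these permutation actions separate the elements of $\Pi$.
\end{proof}

\subsection{The primes $p\leq7$}

\begin{prop}\label{propprop}
If $p\leq7$, the image of $\Gal(\Qb/\Q(\mu_p))$ in $\Aut(\Pi)$ is a pro-$p$ group.
\end{prop}

\begin{proof}
Take $N=4,9,5,7$ for $p=2,3,5,7$ respectively. Since $\Q(\mu_N)/\Q(\mu_p)$ has $p$-power degree, it suffices to treat the image $A$ of $\Gal(\Qb/\Q(\mu_N))$. Let $P_0\subset P$ be the images of $\widehat\Gamma(N)\subset\widehat\Gamma_1(N)$ in $\Pi$.

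Since $N\geq4$, the group $P$ is the pro-$p$ fundamental group of the curve $Y_1(N)$. Its compactification has genus zero, and its cusps are rational over $\Q(\mu_N)$. The residue map
$$H^1\big(Y_1(N)_{\Qb};\F_p\big)\longrightarrow\bigoplus_{\mathrm{cusps}}\F_p(-1)$$
is therefore injective, and the Galois action on its target is trivial. Its source is dual to the Frattini quotient of $P$. By the theorem of Burnside and Hall, the automorphisms of a finitely generated pro-$p$ group which act trivially on the Frattini quotient form a pro-$p$ group. So the image of $A$ in $\Aut(P)$ is pro-$p$.

It remains to show that an element $\alpha\in A$ which is trivial on $P$ is trivial on $\Pi$. It acts on $\Pi/P_0=\SL_2(\Z/N)$ by conjugation by $\mathrm{diag}(\chi,1)$, hence trivially. Thus $\gamma^{-1}\alpha(\gamma)\in P_0$ for all $\gamma\in\Pi$. For $x\in P_0$ we have
$$\gamma x\gamma^{-1}=\alpha(\gamma x\gamma^{-1})=\alpha(\gamma)\,x\,\alpha(\gamma)^{-1}\ ,$$
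so $\gamma^{-1}\alpha(\gamma)$ is central in $P_0$. But $P_0$ is a non-abelian free pro-$p$ group, and has trivial centre.
\end{proof}

\section{The image of inertia}\label{sectinertia}

Let $\Omega_p$ be the maximal pro-$p$ extension of $\Q(\mu_p)$ which is unramified at all finite places not above $p$. It is Galois over $\Q$. Call $p$ \emph{regular} if it does not divide the class number of $\Q(\mu_p)$. The primes $2,3,5,7$ are regular.

\begin{lem}\label{lemtot}
If $p$ is regular, the map $I_p\rightarrow\Gal(\Omega_p/\Q)$ is surjective.
\end{lem}

\begin{proof}
The prime $p$ is totally ramified in $K=\Q(\mu_p)$. So it suffices to show that the inertia subgroup of $\Gal(\Omega_p/K)$ is the whole group. In a pro-$p$ group, every proper closed subgroup lies in an open normal subgroup of index $p$. If inertia were proper, we would obtain a cyclic extension of $K$ of degree $p$ which is unramified at the unique prime above $p$, and hence at every finite place. For odd $p$ this contradicts regularity, since $K$ has no real place. For $p=2$ it contradicts Minkowski's theorem.
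\end{proof}

\begin{proof}[Proof of theorem \ref{thmI}]
Let $p\leq7$. By lemma \ref{lemO} and propositions \ref{propunr} and \ref{propprop}, the action of $G_\Q$ on $\Or\otimes\Q_p$ factors through $\Gal(\Omega_p/\Q)$. Now apply lemma \ref{lemtot}.

Let $p\geq11$. By \cite{SD}, the image of $r_f$ modulo $p$ contains $\SL_2(\F_p)$ if $f$ has weight $12$ and $p\neq23,691$, or if $f$ has weight $16$ and $p=23,691$. So the image of $G_\Q$ is not prosolvable, whereas $G_p$ is.
\end{proof}

\begin{rem}\label{remreg}
Let $p$ be any regular prime. Suppose that a representation is unramified outside $p$, and that the composition factors of its reduction are powers of $\chi$. Then it factors through $\Gal(\Omega_p/\Q)$. The arguments below therefore apply, for every regular $p$, to mixed Tate motives over $\Z$ and to eigenforms which are reducible modulo $p$.
\end{rem}

\section{Relations between periods}\label{sectrel}

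\subsection{Injectivity of the period map}

\begin{thm}\label{thminj}
Let $p$ be regular, and let $\mathcal C$ be as in \S\ref{sectperiods}. If every object of $\mathcal C$ factors through $\Gal(\Omega_p/\Q)$, then
$$\PP(\mathcal C)\otimes_{\Q_p}\Qnr\longrightarrow\B$$
is injective. The periods of an object $V$ have transcendence degree, over $\Q_p$ or $\Qnr$, equal to the dimension of the Zariski closure of $G_\Q$ in $\GL(V)$.
\end{thm}

\begin{proof}
Using direct sums, write an element of the source as a single symbol $[V,\sigma,\omega]$, where $\sigma\in V^\vee$ and $\omega\in\Qnr\otimes D(V)$. Suppose that $\langle\sigma,\omega\rangle=0$. Every $g\in I_p$ fixes $\omega$, so
$$\langle g\sigma,\omega\rangle=g\,\langle\sigma,\omega\rangle=0\ .$$
Let $W\subset V$ be the intersection of the kernels of the $g\sigma$, for $g\in I_p$. It is stable under $I_p$, and hence under $G_\Q$ by lemma \ref{lemtot}. So $W$ is an object of $\mathcal C$.

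The displayed equation says that $\omega$ lies in $\B\otimes W=\B\otimes D(W)$. Therefore $\omega\in\Qnr\otimes D(W)$. By (\ref{funct}),
$$[V,\sigma,\omega]=[W,\sigma|_W,\omega]=0\ .$$

For the second statement, take $\mathcal C$ to be generated by $V$. Then $\PP(\mathcal C)$ is generated by the entries of the formal period matrix of $V$ and the inverse of its determinant. Its spectrum is a torsor under the Zariski closure of $G_\Q$.
\end{proof}

For $p\leq7$ the category $\MM$ satisfies the hypothesis, by \S\ref{sectPi}. This proves theorem \ref{thmmixed}.

\subsection{Periods and quasi-periods}
The following lemma is essentially due to Ribet. It holds for every $p$.

\begin{lem}\label{lemS}
Let $f_1,\ldots,f_m$ be distinct eigenforms, of weights $k_i$. The Zariski closure over $\Qb_p$ of the image of $(\chi,r_{f_1},\ldots,r_{f_m})$ is the connected group
$$S=\{(\lambda,g_1,\ldots,g_m)\in\mathbb G_m\times\GL_2^m\ :\ \det g_i=\lambda^{1-k_i}\}\ .$$
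\end{lem}

\begin{proof}
Let $H\subset S$ be the closure. Every representation of $H$ gives a representation of $G_\Q$ which is crystalline at $p$ and unramified elsewhere. If its Hodge--Tate weights vanish, it is unramified everywhere, and hence trivial. It follows that $H$ is connected, and that every character of $H$ is a power of $\chi$.

Each $r_{f_i}$ is irreducible, so $H$ is reductive and its derived group $H'$ surjects onto every factor of $\SL_2^m$. Suppose that $H'\neq\SL_2^m$. By Goursat's lemma for products of simple Lie algebras, the image of $H$ in some pair of factors $\mathrm{PGL}_2\times\mathrm{PGL}_2$ is the graph of an automorphism. This automorphism is inner, so $r_{f_i}\cong r_{f_j}\otimes\chi^a$ for some $i\neq j$. Comparing Hodge--Tate weights gives $a=0$. Comparing traces then gives $f_i=f_j$, a contradiction.

Hence $H$ contains $\SL_2^m$. It surjects onto $\mathbb G_m$, and so equals $S$.
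\end{proof}

\begin{proof}[Proof of theorem \ref{thmpure}]
Let $Q$ be a polynomial over $\Q_p$ which vanishes at $(t,\mathrm P_{f_1},\ldots,\mathrm P_{f_m})$. Let $I'\subset I_p$ be the open subgroup which fixes $L$. By (\ref{gP}), the regular function
$$(\lambda,g_1,\ldots,g_m)\longmapsto Q(\lambda t,\ g_1^{-1}\mathrm P_{f_1},\ldots,g_m^{-1}\mathrm P_{f_m})$$
on $S\times_{\Qb_p}\B$ vanishes on the image of $I'$. By theorem \ref{thmI}, that image has finite index in the image of $G_\Q$. It is therefore Zariski dense in $S$, by lemma \ref{lemS}, and remains so after extending scalars. Hence $Q$ vanishes on the variety
$$\{(T,M_1,\ldots,M_m)\ :\ T\neq0\ ,\ \det M_i=c_{f_i}T^{k_i-1}\}\ .$$
On this variety, $T$ and any three entries of each $M_i$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of corollary \ref{cormock}]
By (\ref{Pf}),
$$\rho_{f,p}=-\frac{\eta^+_{f,p}}{\omega^+_{f,p}}+\frac{c_f\,t^{k-1}}{2\,\omega^+_{f,p}\,\omega^-_{f,p}}\ .$$
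So $\eta^+_{f,p}$ can be replaced by $\rho_{f,p}$ in theorem \ref{thmpure}. The numbers $a_m,a'_m$ are algebraic.
\end{proof}

\section{Frobenius and extensions}\label{sectFrob}

\subsection{The crystalline realisation}

\begin{proof}[Proof of theorem \ref{thmfrob}]
By \S\ref{sectFontaine}, a map which respects $\varphi$ and $F$ comes from a unique $G_p$-equivariant map. By theorem \ref{thmI}, it is $G_\Q$-equivariant.
\end{proof}

In the same way, the weakly admissible submodules of $D(V)$ correspond to the subrepresentations of $V$ under $G_\Q$.

\begin{proof}[Proof of corollary \ref{corHecke}]
We first show that $f$ and $\varphi f$ form a basis of $D(H_f)$. Otherwise $\varphi f=\beta f$. Weak admissibility gives $v_p(\beta)\geq k-1$. Equality holds, because $\beta$ is a root of $X^2-a_pX+p^{k-1}$ and both roots are integral. So $Lf$ is a weakly admissible submodule, which contradicts the irreducibility of $r_f$.

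It follows that the filtered $\varphi$-module $D(H_f)$ is determined up to isomorphism by $k$ and $a_p(f)$. Suppose that $g$ is an eigenform of the same weight, with $a_p(f)=\epsilon\,a_p(g)$ and $\epsilon=\pm1$. Let $\nu$ be the unramified character of $G_p$ which sends Frobenius to $\epsilon$. We obtain an isomorphism of $G_p$-modules
$$u:H_f\overset\sim\longrightarrow H_g\otimes\nu\ .$$
Viewed as a map $H_f\rightarrow H_g$, it commutes with $I_p$, and hence with $G_\Q$. So $f=g$. Moreover $u$ commutes with $G_p$, which forces $\nu=1$. If $a_p(f)$ were zero, we could have taken $g=f$ and $\epsilon=-1$. Hence $a_p(f)\neq0$.
\end{proof}

\subsection{Extension groups}
Let $G_{\Q,p}$ be the Galois group of the maximal extension of $\Q$ unramified outside $p$ and $\infty$. The group $\mathrm{Sel}(V)$ consists of the classes in $H^1(G_{\Q,p};V)$ which are crystalline at $p$.

\begin{prop}\label{propH}
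Let $p$ be regular, and let $V$ be a $p$-adic representation of $\Gal(\Omega_p/\Q)$.
\begin{enumerate}
\item The restriction $H^i(G_{\Q,p};V)\rightarrow H^i(G_p;V)$ is bijective for $i=0$ and injective for $i=1$.
\item We have $H^2(G_{\Q,p};V)=0$, and $\dim H^1(G_{\Q,p};V)=\dim V^-+\dim V^{G_\Q}$.
\item Suppose that $V$ is crystalline, that $F^0D(V)=0$, and that $V$ has no quotient $\Q_p(1)$. Then $\dim\mathrm{Sel}(V)=\dim V^-$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The case $i=0$ follows from lemma \ref{lemtot}. For $i=1$, let $E$ be an extension of $\Q_p$ by $V$ which is unramified outside $p$. The image of $\Gal(\Qb/\Q(\mu_p))$ in $\GL(E)$ is an extension of a pro-$p$ group by a compact subgroup of $V$, and so is pro-$p$. Thus $E$ also factors through $\Gal(\Omega_p/\Q)$. A $G_p$-invariant lift of $1$ is then $G_\Q$-invariant.

(2) Let $W=V^\vee(1)$. Poitou--Tate duality \cite{NSW} gives an exact sequence
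$$H^1(G_p;V)\rightarrow H^1(G_{\Q,p};W)^\vee\rightarrow H^2(G_{\Q,p};V)\rightarrow H^2(G_p;V)\rightarrow H^0(G_{\Q,p};W)^\vee\ .$$
The real place contributes nothing, since the coefficients have characteristic zero. By local duality, the first and last maps are dual to the restriction maps for $W$ in degrees $1$ and $0$. By (1), the first is surjective and the last is bijective. Hence $H^2(G_{\Q,p};V)=0$. The dimension follows from Tate's formula $h^0-h^1+h^2=-\dim V^-$.

(3) Since $F^0D(V)=0$, we have $V^{G_p}=0$. By (1) and the last hypothesis, $W^{G_p}=0$. The local Euler characteristic formula then gives $\dim H^1(G_p;V)=\dim V$. By \cite[\S3]{BK}, the subspace of crystalline classes has dimension
$$\dim D(V)/F^0+\dim V^{G_p}=\dim V\ .$$
So every class is crystalline, and we conclude by (2).
\end{proof}

\begin{proof}[Proof of theorem \ref{thmext}]
Regard $V$ as a representation over $\Q_p$, which multiplies all dimensions by $[L:\Q_p]$. The eigenvalues of $\varphi$ are algebraic, with complex absolute value $p^{w/2-d}$.

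If $2d\neq w$, none of them equals $1$. So $V^{G_p}=0$, and the Bloch--Kato exponential identifies $D(V)/F^0$ with the crystalline classes in $H^1(G_p;V)$ \cite[\S3]{BK}. The regulator is restriction followed by the inverse of this map. It is injective by part (1) of proposition \ref{propH}, and the bound follows from part (2).

If $d>w$, then $F^0D(V)=0$. The weight $w-2d$ is less than $-2$, so $V$ has no quotient $\Q_p(1)$. Part (3) gives equality.
\end{proof}

\section{Example: Ramanujan's function $\Delta$}\label{sectDelta}

Let $\Delta=\sum\tau(m)q^m$. Its realisation $H=H_\Delta$ is defined over $\Q_p$.

\subsection{Symmetric powers}
Let $p\leq7$, and set $V_{j,d}=\Sym^jH\,(d)$, where $j\geq0$ and $d>\max(11j,1)$. Complex conjugation has eigenvalues $(-1)^{a+d}$ for $0\leq a\leq j$. By proposition \ref{propH}, $\mathrm{Sel}(V_{j,d})$ has dimension
$$r_{j,d}=\begin{cases}\lfloor(j+1)/2\rfloor&\hbox{if $d$ is even}\ ,\\ \lfloor j/2\rfloor+1&\hbox{if $d$ is odd}\ .\end{cases}$$
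Choose a basis of each of these groups. Each basis element defines an extension of $\Q_p$ by $V_{j,d}$. Its period matrix has $j+1$ entries in the off-diagonal block.

\begin{prop}
All these entries, for all $j,d$ and all basis elements, are algebraically independent over the field generated over $\Q_p$ by the entries of $\mathrm P_\Delta$.
\end{prop}

\begin{proof}
Consider finitely many pairs $(j,d)$. Let $G$ be the Zariski closure of $G_\Q$ acting on the sum of $H$, $\Q_p(1)$ and the corresponding extensions. Let $U$ be the kernel of its action on $H\oplus\Q_p(1)$. By lemma \ref{lemS}, $G/U$ is reductive of dimension $4$. The group $U$ is a subrepresentation of $\bigoplus V_{j,d}^{\oplus r_{j,d}}$.

The $V_{j,d}$ are absolutely irreducible and pairwise non-isomorphic. If $U$ were a proper subspace, it would therefore act trivially on a non-zero linear combination of the chosen extensions by some $V_{j,d}$. That extension would be a representation of $G/U$, and would split. This contradicts the choice of basis. Hence $\dim G=4+\sum(j+1)\,r_{j,d}$, and we conclude by theorem \ref{thminj}.
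\end{proof}

For $j=0$ there is one new period for each odd $d\geq3$, the counterpart of $\zeta(d)$. For $j=1$ there are two for each $d\geq12$, corresponding to the non-critical value $L(\Delta,d)$. We do not assert that all these extensions occur in $\MM$.

\subsection{Other primes}\label{sectother}

\begin{prop}
Let $p$ be any prime. Suppose that $\tau(p)=0$, or that $H\otimes\Qb_p$ is a sum of two characters of $G_p$. Then the entries of $\mathrm P_\Delta$ have transcendence degree at most $2$ over $\Q_p$.
\end{prop}

\begin{proof}
In both cases there is a non-scalar endomorphism $u$ of $H\otimes\Qb_p$ which commutes with an open subgroup of $G_p$. In the second case, take a projector. In the first, both slopes of $\varphi$ equal $11/2$, so weak admissibility shows that $\Delta,\varphi\Delta$ is a basis of $D(H)$. The map $\mathrm{diag}(1,-1)$ in this basis preserves $F$ and anticommutes with $\varphi$. It defines an isomorphism $u$ from $H$ to its unramified quadratic twist.

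By (\ref{gP}), the matrix $v=\mathrm P_\Delta^{-1}u\,\mathrm P_\Delta$ is fixed by an open subgroup of $G_p$, and so has entries in $\Qb_p$. Thus $\mathrm P_\Delta$ is a solution of $uM=Mv$. This equation defines a linear space of dimension $2$ over $\Qb_p$.
\end{proof}

Theorem \ref{thmpure} for all primes would therefore imply Lehmer's conjecture that $\tau(p)\neq0$. It would also imply, for $\Delta$, the conjecture of Coleman and Greenberg that a form without complex multiplication is not locally split.

\end{document}
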